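\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{note*}{Note}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\gap}{gap}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Quadratic gaps between unknotting and untwisting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-untwisting number $tu_p$ of a knot counts the full twists on at most $2p$ strands, half running in each direction, that are needed to unknot it. Ince proved that such twists are algebraically no more powerful than crossing changes, and he found knots with $tu_p=1$ whose unknotting number $u$ is at least $p$. We show that the true order of growth is $p^2$. For all $p$ and $m$ we give knots with $tu_p=m$ and $u\geq mp^2$, whereas $u\leq p(2p-1)\,tu_p$ for every knot. For the positive four-dimensional clasp number, the constant $p^2$ is exactly optimal. The quadratic gap persists among knots with Alexander polynomial one. We also obtain genus one knots with arbitrarily large unknotting number.
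\end{abstract}
\maketitle

\section{Introduction}

The \emph{unknotting number} $u(K)$ of a knot $K\subset S^3$ is the least number of crossing changes that turn $K$ into the unknot. Lower bounds for it are hard to find, and one way to study it is to compare it with invariants defined by more permissive moves. The move considered here goes back to Mathieu and Domergue \cite{MD} and Livingston \cite{Li}. A \emph{generalized crossing change on $2p$ strands} inserts one full twist, of either handedness, into $2p$ parallel strands of $K$, of which $p$ run in each direction. Following Ince \cite{In1}, we write $tu_p(K)$ for the least number of such moves, each on at most $2p$ strands, that unknot $K$. Thus $tu_1=u$, and the \emph{untwisting number} is $tu=\min_p tu_p$.

Ince proved two contrasting results about these invariants. Let $u_a$ and $tu_a$ be the versions of $u$ and $tu$ in which one only has to reach a knot with Alexander polynomial one. The first result is that $tu_a=u_a$, so algebraically a twist is worth a single crossing change. The second is that geometrically it can be worth more. If $u(K)=1$ and $\tau(K)>0$, then the cable $K_{p,1}$ has $tu_p=1$ and $u\geq p$. Connected sums of such cables have $tu_p\leq m$ and $u\geq mp$, and they can be chosen topologically slice \cite[Theorems 1.3--1.5]{In1}. Later work separated $tu_q$ from $tu_p$ for $q<p$ \cite{In2,Mc}, and McCoy's examples satisfy $tu_q\geq(p/q)\,tu_p$. Hom, Lidman and Park \cite{HLP} showed that $u(K_{p,1})\geq p$ for every nontrivial $K$, and Chen, Zemke and Zhou \cite{CZZ} treated further satellites.

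None of these methods can give a ratio $u/tu_p$ that is more than linear in $p$. A twist on $2p$ strands can be realized by $2p$ band moves \cite{Mc}. Hence the slice genus, which underlies \cite{In1,In2,Mc}, is at most $p\,tu_p$. By \cite{JMZ}, the knot Floer torsion order, which underlies \cite{HLP,CZZ}, is at most $2p\,tu_p$. On the other hand, the obvious way to remove the twist takes $p(2p-1)$ crossing changes. We show that quadratically many can be necessary.

Let $c^+(K)$ be the least number of positive double points of a generically immersed disk in $B^4$ bounded by $K$, so that $c^+\leq u$. For $m,n\geq1$, the \emph{double twist knot} $D(m,n)$ is obtained from one component of the Borromean rings by $1/m$- and $1/n$-surgery on the other two. It is a two-bridge knot of genus one. The knots $D(1,n)$ are the positive twist knots $3_1,5_2,7_2,\dots$, whose cables are among Ince's examples.

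\begin{thm}\label{thm:main}
Let $p,m\geq1$. For all sufficiently large $n$, the cable $K=D(m,n)_{p,1}$ satisfies
\[
tu_p(K)=m\qquad\text{and}\qquad u(K)\geq c^+(K)=mp^2 .
\]
In particular, there are knots with $tu_p=1$ and $u\geq p^2$.
\end{thm}

This determines, up to a bounded factor, how far apart any two untwisting numbers can be. For $c^+$ it gives the best possible constant.

\begin{thm}\label{thm:ratio}
Let $p\geq q\geq1$ and $d=\lceil p/q\rceil$. With suprema taken over nontrivial knots,
\[
\sup\frac{c^+}{tu_p}=p^2\qquad\text{and}\qquad
\frac{p^2}{q^2}\leq\sup\frac{tu_q}{tu_p}\leq d(2d-1).
\]
In particular, $p^2\leq\sup u/tu_p\leq 2p^2-p$.
\end{thm}

We do not determine the exact value of $\sup u/tu_p$; see the note at the end of the paper.

One might expect a smaller gap for knots with Alexander polynomial one, since they have $u_a=tu_a=0$ and are topologically slice \cite{FQ}. The same growth occurs for them.

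\begin{thm}\label{thm:slice}
Let $p,m\geq1$.
\begin{enumerate}
\item If $p$ is even, there is a knot with Alexander polynomial one for which $tu_p=m$ and $u\geq c^+=mp^2$.
\item For every $p$, there is a knot with Alexander polynomial one for which $tu_p\leq m+2$ and $u\geq c^+\geq mp^2-2$.
\end{enumerate}
Hence Theorem \ref{thm:ratio} remains true when the suprema are restricted to knots with Alexander polynomial one.
\end{thm}

The case $p=1$ of Theorem \ref{thm:main} shows that $u-tu$ is unbounded even for very simple knots.

\begin{cor}\label{cor:genus}
For every $m\geq1$ and all sufficiently large $n$, the genus one two-bridge knot $D(m,n)$ has $u=c^+=m$ and $tu\leq2$.
\end{cor}

The difference between the four-dimensional clasp number and the slice genus was shown to be unbounded by Daemi and Scaduto \cite{DS} and by Juh\'asz and Zemke \cite{JZ}. We know of no earlier proof of this for knots of bounded genus.

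All of these results come from one estimate for highly twisted knots. Let $K\cup C$ be a link with $C$ unknotted and $\lk(K,C)=0$. The preimage of $K$ in the double cover of $S^3$ branched along $C$ has two components. Orient them by lifting an orientation of $K$, and let $\ell(K,C)$ be their linking number. Up to a factor of $-2$, this is the value at $-1$ of the $\eta$-function of Kojima and Yamasaki \cite{KY}.

\begin{thm}\label{thm:twist}
Let $K_n$ be the image of $K$ under $1/n$-surgery on $C$. Then $c^+(K_n)\geq\frac12\,\ell(K,C)$ for all sufficiently large $n$.
\end{thm}

The proof uses the instanton argument of Fintushel and Stern \cite{FS} and Furuta \cite{Fu}, in the form given to it by Hedden and Kirk \cite{HK}. The passage from double points to definite fillings of surgeries follows Owens and Strle \cite{OS}. Chern--Simons invariants were used to bound $c^+$ in \cite{DS}, to study $1/n$-surgeries in \cite{DISST}, and to restrict the signs in an untwisting sequence in \cite{IPT}. The new step is to regard the twisting circle $C$ as a knot in $r$-surgery on $K$. We find a reducible instanton whose energy tends to zero as $n$ grows and whose index is controlled by the sign of $r-2\ell(K,C)$.

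Section \ref{sec:prelim} collects the elementary upper bounds and the gauge theory that we need. Section \ref{sec:twist} proves Theorem \ref{thm:twist}. Section \ref{sec:gaps} constructs the examples and deduces the other results.

\textbf{Convention.} Manifolds are smooth and oriented, and they are compact until cylindrical ends are attached. Homology has integer coefficients unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dehn surgery and cabling}

Let $Y'$ be obtained from a rational homology sphere $Y$ by $s$-surgery on a nullhomologous knot $C$, where $s\neq0$. For disjoint curves $\gamma,\delta$ in the exterior of $C$,
\begin{equation}\label{eq:lk}
\lk_{Y'}(\gamma,\delta)=\lk_Y(\gamma,\delta)-\tfrac1s\lk_Y(\gamma,C)\lk_Y(\delta,C).
\end{equation}

If $U\subset S^3$ bounds a disk, then $1/m$-surgery on $U$ gives $S^3$ again and adds $m$ left-handed full twists to the strands crossing the disk. A generalized crossing change on $K$ is thus a $\pm1$-surgery on an unknot $U$ with $\lk(K,U)=0$. By \eqref{eq:lk}, such a surgery preserves the Seifert framing of $K$, so it commutes with cabling. The $(p,1)$-cable of the unknot is trivial, so $tu(K_{p,1})\leq tu(K)$, as observed in \cite{In1,Mc}.

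\subsection{Crossing changes and double points}

A sequence of crossing changes from $K$ to the unknot traces out an immersed disk in $B^4$. Its positive double points correspond to the changes from a positive crossing to a negative one.

\begin{lem}\label{lem:upper}
Let $p\geq q\geq1$ and $d=\lceil p/q\rceil$. Every knot $K$ satisfies
\[
c^+(K)\leq p^2\,tu_p(K)\qquad\text{and}\qquad tu_q(K)\leq d(2d-1)\,tu_p(K).
\]
\end{lem}

\begin{proof}
Consider a full twist on $2j$ strands, $j$ in each direction. Any two strands cross twice. We make the braid trivial by changing one crossing for each pair, so that the strands lie at different heights. The $j^2$ oppositely directed pairs give crossings of one sign, and the other $j(j-1)$ pairs give crossings of the other sign. This proves the first inequality.

For the second, take a twist on at most $2p$ strands. After pushing $K$ across the twisting disk, we may assume that exactly $dq$ strands run in each direction. Gather them into $2d$ bundles of $q$ coherently oriented strands, and treat each bundle as one framed strand. Change $d(2d-1)$ crossings as above. Realize each change by $\pm1$-surgery on a circle that encloses the two framed strands with total linking number zero. On $K$, each of these is a generalized crossing change on $2q$ strands.

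The framed strands now form the trivial braid, and it remains to check their framings. Consider the matrix of framings and linking numbers of the closed braid. Initially each row sums to $\pm(1+(d-1)-d)=0$, and by \eqref{eq:lk} the surgeries preserve the row sums. At the end the off-diagonal entries are zero, so the framings are zero too.
\end{proof}

The next lemma is a standard use of blow-ups; compare \cite{OS}.

\begin{lem}\label{lem:blowup}
If $r=4c^+(K)+1$, then $S^3_r(K)$ bounds a simply connected negative definite $4$-manifold.
\end{lem}

\begin{proof}
Take an immersed disk with $c^+(K)$ positive double points. Blow up all of its double points, and one more of its points. The result is an embedded disk $\Sigma$ in a connected sum of $B^4$ with copies of $\overline{\mathbb{CP}^2}$. Algebraically, $\Sigma$ meets the exceptional sphere twice at a positive double point, zero times at a negative one, and once at the extra point. Hence $[\Sigma]^2=-r$, and the exterior $X_0$ of $\Sigma$ has boundary $S^3_r(K)$.

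The last exceptional sphere meets $\Sigma$ in a single point. It therefore provides a nullhomotopy of the meridian of $\Sigma$, and $X_0$ is simply connected. The intersection form of $X_0$ is negative semidefinite because the ambient manifold is negative definite. It is nondegenerate because $\partial X_0$ is a rational homology sphere.
\end{proof}

\subsection{Invariants of flat connections}

Let $Y$ be a rational homology sphere. Flat $U(1)$-connections on $Y$ correspond to characters $\alpha\colon H_1(Y)\to U(1)$. Through the first Chern class, they also correspond to elements of $H^2(Y)$. The class dual to a curve $\gamma$ gives the character $\delta\mapsto\exp(\pm2\pi i\lk(\delta,\gamma))$, with a universal sign that will not matter. We call $\alpha$ \emph{acyclic} if $H^*(Y;\C_\alpha)=0$.

Let $\rho(Y,\alpha)$ be the invariant of Atiyah, Patodi and Singer \cite{APS}. It changes sign with the orientation of $Y$. We normalize it so that
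\begin{equation}\label{eq:defect}
\rho(\partial W,\alpha)=\sigma(W)-\sigma(W;\alpha)
\end{equation}
whenever $\alpha$ extends over the $4$-manifold $W$. Here $\sigma(W;\alpha)$ is the signature with twisted coefficients.

We need one computation. Let $k\geq3$ be odd and $\zeta=e^{2\pi i/k}$. Let $L$ be the quotient of $S^3\subset\C^2$ by $g(z,w)=(\zeta z,\zeta^2w)$, and let $\alpha(g)=\zeta^{\pm1}$. The formula for spherical space forms \cite[II, Proposition 2.12]{APS} gives
\begin{equation}\label{eq:lens}
|\rho(L,\alpha)|=\Big|\frac2k\sum_{j=1}^{k-1}\cot\frac{\pi j}{k}\cot\frac{2\pi j}{k}\sin^2\frac{\pi j}{k}\Big|
=\Big|\frac1k\sum_{j=1}^{k-1}\cos\frac{2\pi j}{k}\Big|=\frac1k .
\end{equation}

We also regard $\alpha$ as a flat $SO(3)$-connection on $\C_\alpha\oplus\R$. The \emph{charge} of an $SO(3)$-connection on a $4$-manifold is its Pontryagin integral. As in \cite{HK}, its sign is chosen so that anti-self-dual connections, or \emph{instantons}, have nonnegative charge. Consider the connections on $\R\times Y$ that equal $\alpha$ near $-\infty$ and are flat near $+\infty$. Their charges take finitely many values modulo $4$ \cite[\S2.5]{HK}. Represent these values in $(0,4]$, and let $\gap(Y,\alpha)>0$ be the least one. (It is denoted $\tau(Y,\alpha)$ in \cite{HK}.) On $\R\times S^3$ all such charges lie in $4\Z$. Pulling back therefore shows that a lens space $L$ of order $k$ has
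\begin{equation}\label{eq:gap}
\gap(L,\alpha)\geq 4/k .
\end{equation}

\subsection{The Fintushel--Stern obstruction}

Let $X$ be a simply connected $4$-manifold whose boundary is a union of rational homology spheres. Then $H^2(X)$ is the dual of the lattice $H_2(X)$, and it carries a rational-valued intersection form. The following is a special case of the obstruction in \cite{FS,Fu,HK}. We derive it from the analytic results of \cite[\S2]{HK}, which rest on \cite{MMR}.

\begin{prop}\label{prop:FS}
Let $X$ be a simply connected negative definite $4$-manifold whose boundary is the disjoint union of two rational homology spheres $Y_1$ and $Y_2$. Let $e\in H^2(X)$ be nonzero, and let $\alpha_i$ be the character corresponding to $e|_{Y_i}$. Suppose that
\begin{enumerate}
\item $\alpha_1$ and $\alpha_2$ are acyclic;
\item $-e^2<\gap(Y_i,\alpha_i)$ for $i=1,2$;
\item the only classes in $H^2(X)$ with square $e^2$ are $\pm e$.
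\end{enumerate}
Then $N=-e^2+\frac12\rho(Y_1,\alpha_1)+\frac12\rho(Y_2,\alpha_2)$ is an integer different from $1$.
\end{prop}

\begin{proof}
Attach cylindrical ends to $X$. Let $\mathcal L$ be the line bundle with $c_1(\mathcal L)=e$, and let $B$ be a connection on it that equals $\alpha_i$ on the ends. The induced connection on $\mathcal L\oplus\R$ has charge $-e^2>0$. Its limits are nondegenerate, because (1) gives $H^1(Y_i;\C_{\alpha_i}\oplus\R)=0$. Let $\mathcal M$ be the moduli space of instantons that differ from this connection by an exponentially decaying form, as defined in \cite[\S2.3]{HK}.

The deformation operator splits according to $\mathcal L\oplus\R$. On the summand $\R$, its index is $-1-b^+(X)=-1$ \cite[\S2.4]{HK}. On $\mathcal L$ it is $d_B^*\oplus d_B^+$, and the index theorem of \cite{APS} gives the complex index
\[
-e^2-\tfrac12\big(\chi(X)+\sigma(X)\big)+\tfrac12\rho(Y_1,\alpha_1)+\tfrac12\rho(Y_2,\alpha_2).
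\]
The sign of the $\rho$-terms is fixed by \eqref{eq:defect}. Indeed, for a flat connection $\alpha$ on a $4$-manifold $W$ that is acyclic on the boundary, Hodge theory gives the index $-\frac12(\chi(W)+\sigma(W;\alpha))$. In our case $b_1(X)=0$ and $b_3(X)=1$, so $\chi(X)=b_2(X)=-\sigma(X)$. Thus the complex index is $N$. In particular $N$ is an integer, and $\mathcal M$ has expected dimension $2N-1$.

Suppose that $N=1$. We use three facts. Since the limits are nondegenerate and the charge is positive, for a generic metric the irreducible part of $\mathcal M$ is a smooth manifold of dimension $2N-1$ \cite[\S2.4]{HK}. Each reducible point then has a neighborhood that is a cone on $\mathbb{CP}^{N-1}$ \cite[\S2.6]{HK}. Finally, $\mathcal M$ is compact when the charge is less than the gap of every end \cite[\S2.5]{HK}, which is hypothesis (2). Hence $\mathcal M$ is a compact $1$-manifold whose boundary points are the reducibles.

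Since $b^+(X)=0$, we can make $B$ anti-self-dual by adding an exponentially decaying $1$-form. So there is at least one reducible. Conversely, let $A$ be any reducible in $\mathcal M$. Its holonomy group is connected, because $X$ is simply connected, and it commutes with a nontrivial rotation. Hence $A$ preserves a splitting $\mathcal L'\oplus\R$. Comparing charges gives $c_1(\mathcal L')^2=e^2$, so by (3) we can orient the summands so that $c_1(\mathcal L')=e$.

The curvature of $A$ on $\mathcal L'$ is then determined by the $L^2$ harmonic representative of $e$. As $H^1(X;\R)=0$, this determines $A$ up to isomorphism. An isomorphism between two of the connections under consideration has exponentially decaying covariant derivative, so it belongs to the gauge group. Therefore $\mathcal M$ has exactly one boundary point, which is impossible.
\end{proof}

\section{Highly twisted knots have large clasp number}\label{sec:twist}

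Let $K\cup C$ and $K_n$ be as in Theorem \ref{thm:twist}, and put $\ell=\ell(K,C)$. We will prove the following stronger statement.

\begin{thm}\label{thm:filling}
Let $r$ be an integer with $0<r<2\ell$. For all sufficiently large $n$, the manifold $S^3_r(K_n)$ bounds no simply connected negative definite $4$-manifold.
\end{thm}

Let $S$ be the exterior of $C$, which is a solid torus, and let $\mu,\lambda\subset\partial S$ be the meridian and longitude of $C$. Let $M$ be the result of $r$-surgery on $K\subset S$. We write $S(s)$ and $M(s)$ for the Dehn fillings of slope $s$. Since $K$ is nullhomologous in $S$, we have
\[
M(1/n)=S^3_r(K_n),\qquad H_1(M)=\Z\langle\mu\rangle\oplus(\Z/r)\langle\mu_K\rangle,
\]
where $\mu_K$ is a meridian of $K$. The curve $\lambda$ is nullhomologous in $M$.

Put $Y=M(2)$, and let $\epsilon$ be the character of $H_1(Y)$ with $\epsilon(\mu)=-1$ and $\epsilon(\mu_K)=1$. The pair $(Y,\epsilon)$ does not depend on $n$.

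\begin{lem}\label{lem:rho}
The character $\epsilon$ is acyclic, and $\rho(Y,\epsilon)=2$.
\end{lem}

\begin{proof}
The manifold $Y$ is $r$-surgery on the nullhomologous knot $K\subset S(2)=\mathbb{RP}^3$. Let $T$ be the trace of this surgery. Then $\partial T=Y\sqcup-\mathbb{RP}^3$ and $\sigma(T)=1$. The character $\epsilon$ extends over $T$. The corresponding double cover $\widetilde T$ is obtained from $S^3\times I$ by attaching $2$-handles along the two lifts $K^0,K^1$ of $K$.

These lifts are nullhomologous in the double cover of $S$. Their linking number therefore does not depend on how that cover is filled, and it equals $\ell$. If $a$ is the lifted framing, then the two lifts of the $r$-framed longitude link $K^0$ a total of $a+\ell=r$ times. Hence the intersection form of $\widetilde T$ is
\[
\begin{pmatrix}r-\ell&\ell\\ \ell&r-\ell\end{pmatrix},
\]
and the deck transformation exchanges the two basis elements.

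The determinant $r(r-2\ell)$ is nonzero, so the double cover of $Y$ is a rational homology sphere. The deck transformation acts trivially on its rational cohomology, so $\epsilon$ is acyclic. The $(-1)$-eigenspace of $H_2(\widetilde T)$ is spanned by a class of square $2(r-2\ell)<0$, so $\sigma(T;\epsilon)=-1$. Finally, $\rho(\mathbb{RP}^3,\epsilon)=0$, because $\mathbb{RP}^3$ has an orientation-reversing diffeomorphism and only one nontrivial character. Now \eqref{eq:defect} gives $\rho(Y,\epsilon)=1-(-1)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
Put $k=2n-1$, and take $n\geq2$ so large that
\begin{equation}\label{eq:large}
2k>r\qquad\text{and}\qquad \frac1{2k}<\gap(Y,\epsilon).
\end{equation}
Suppose that $M(1/n)$ bounds a simply connected negative definite manifold $X_0$. We will enlarge $X_0$ to a manifold that contradicts Proposition \ref{prop:FS}.

\emph{The manifold $X$.} Write $M(1/n)=M\cup H$, where $H$ is a solid torus with meridian $\mu+n\lambda$. Let $\gamma\subset\partial M$ be a simple closed curve in the class $2\mu+\lambda$. Attach a $2$-handle to $X_0$ along $\gamma$, with the framing given by the torus $\partial M$. This surgery compresses the torus to a sphere. The new boundary is $Y\#L$, where the lens space $L$ is the Dehn filling of $H$ along $\gamma$. Attach a $3$-handle along the separating sphere. The resulting manifold $X$ is simply connected, and $\partial X=Y\sqcup L$.

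The curve $\lambda$ is a longitude of $H$, and
\[
\gamma=2(\mu+n\lambda)-k\lambda .
\]
Hence, up to orientation, $L$ is the lens space in \eqref{eq:lens}, and the core of $H$ represents $g^{\pm1}$. To see this, give the solid torus $\{|w|\leq|z|\}/\langle g\rangle$ the coordinates $(z^k,wz^{-2})$. The meridian of the complementary solid torus is then $k$ longitudes minus $2$ meridians.

\emph{The intersection form.} The curve $\gamma$ is nullhomologous in $M(1/n)$. In the original $S^3$, its torus framing is $2$, and $\lk(\gamma,C)=2$ and $\lk(\gamma,K)=0$. By \eqref{eq:lk}, its framing in $M(1/n)$ is $2-4n=-2k$. The $3$-handle is attached along a nullhomologous sphere, so it does not change $H_2$. We obtain an orthogonal decomposition
\[
H_2(X)=H_2(X_0)\oplus\Z f,\qquad f^2=-2k,
\]
where $f$ is the core of the $2$-handle capped off in $M(1/n)$. In particular, $X$ is negative definite.

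Let $e\in H^2(X)$ be the class that vanishes on $H_2(X_0)$ and has $e(f)=1$. Then $e^2=-1/(2k)$. The form on $H_2(X_0)$ has determinant $\pm r$, so every nonzero element of its dual has square at most $-1/r$. Since $2k>r$, a class with square $e^2$ must vanish on $H_2(X_0)$. It must therefore be $\pm e$.

\emph{The boundary characters.} The class $e$ is dual to the cocore of the $2$-handle, whose boundary is a meridian of $\gamma$. By \eqref{eq:lk}, the associated character takes a curve $\delta\subset M(1/n)\setminus\gamma$ to
\[
\exp\Big(\pm2\pi i\,\frac{\lk(\delta,\gamma)}{2k}\Big),
\]
where the linking number is computed in $M(1/n)$. Applying \eqref{eq:lk} once more, we find that $\lk(\delta,\gamma)$ equals
\begin{itemize}
\item $0$ when $\delta=\mu_K$;
\item $1-2n=-k$ when $\delta$ is $\mu$ pushed into $M$;
\item $2$ when $\delta$ is $\lambda$ pushed into $H$.
\end{itemize}
So the character on $Y$ is $\epsilon$, and the character $\alpha$ on $L$ satisfies $\alpha(g)=\zeta^{\pm1}$. The first is acyclic by Lemma \ref{lem:rho}. The second is acyclic because it is a nontrivial character of a lens space.

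\emph{The contradiction.} By \eqref{eq:gap} and \eqref{eq:large}, the number $-e^2=1/(2k)$ is less than both gaps. All the hypotheses of Proposition \ref{prop:FS} now hold. Lemma \ref{lem:rho} and \eqref{eq:lens} give
\[
N=\frac1{2k}+1\pm\frac1{2k}.
\]
Since $N$ is an integer and $k\geq3$, we must have $N=1$. This contradicts Proposition \ref{prop:FS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Take $n$ large enough that Theorem \ref{thm:filling} holds for each of the finitely many integers $r$ with $0<r<2\ell$. If $c^+(K_n)<\ell/2$, then $r=4c^+(K_n)+1$ is one of these integers. This contradicts Lemma \ref{lem:blowup}.
\end{proof}

\section{Quadratic gaps between unknotting and untwisting numbers}\label{sec:gaps}

\subsection{Twisting about two circles}

Our examples are made by twisting an unknot about two circles. The first supplies a short untwisting sequence. The second is the circle $C$ of Theorem \ref{thm:twist}.

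\begin{defn}\label{def:triple}
An oriented link $V\cup U\cup C$ is a \emph{twisting triple of width $p$} if the following hold.
\begin{enumerate}
\item $V\cup C$ is an unlink.
\item $U$ and $C$ bound disjoint disks $F_U$ and $F_C$, transverse to $V$, and $V\cap F_U$ consists of $p$ positive and $p$ negative points.
\item As $V$ is traversed from a suitable base point, a point of $V\cap F_U$ is positive exactly when it is preceded by an even number of points of $V\cap F_C$.
\end{enumerate}
We write $V(m,n)$ for the image of $V$ under $1/m$-surgery on $U$ and $1/n$-surgery on $C$.
\end{defn}

\begin{prop}\label{prop:triple}
Let $V\cup U\cup C$ be a twisting triple of width $p$, and let $m\geq1$. For all sufficiently large $n$,
\[
tu_p(V(m,n))=m\qquad\text{and}\qquad c^+(V(m,n))=mp^2 .
\]
\end{prop}

\begin{proof}
Perform the surgery on $C$ first. By (1), the knot $V$ remains trivial. By (2), it still meets $F_U$ in $2p$ points. The surgery on $U$ then amounts to $m$ generalized crossing changes on $2p$ strands, so $tu_p(V(m,n))\leq m$.

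Now perform the surgery on $U$ first, and call the resulting knot $K$. The circle $C$ remains unknotted, $\lk(K,C)=0$, and $K_n=V(m,n)$. We compute $\ell(K,C)$ in the double cover branched along $C$, whose two sheets are joined along $F_C$.

The disk $F_U$ lifts to one disk in each sheet, with boundaries $U^0$ and $U^1$. The surgery lifts to $1/m$-surgery on both of these unlinked circles. Let $V^0,V^1$ be the lifts of $V$. By (1), $\lk(V^0,V^1)=0$. Each $V^i$ changes sheets whenever $V$ crosses $F_C$. So (3) gives, with suitable labels,
\[
\lk(V^0,U^0)=\lk(V^1,U^1)=p,\qquad \lk(V^0,U^1)=\lk(V^1,U^0)=-p .
\]
By \eqref{eq:lk}, $\ell(K,C)=2mp^2$. For large $n$, Theorem \ref{thm:twist} and Lemma \ref{lem:upper} now give
\[
mp^2\leq c^+(V(m,n))\leq p^2\,tu_p(V(m,n))\leq mp^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cable}
If $V\cup U\cup C$ is a twisting triple of width $p$, then $V_{s,1}\cup U\cup C$ is a twisting triple of width $sp$, and $V_{s,1}(m,n)=V(m,n)_{s,1}$.
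\end{lem}

\begin{proof}
The link $V_{s,1}\cup C$ is again an unlink. The cable runs $s$ times through the sequence of intersections of $V$ with the two disks. Each pass contains an even number of points of $F_C$, because $\lk(V,C)=0$. So (2) and (3) persist. The last assertion holds because both surgeries preserve the Seifert framing of $V$.
\end{proof}

We obtain triples from pure $3$-braids. Label the three strands $U,V,C$ in that order, and put $a=\sigma_1^2$ and $b=\sigma_2^2$. Let $w$ be a word in $a$ and $b$ in which both letters have exponent sum zero. Deleting any one strand of $w$ leaves the trivial braid, so every two-component sublink of its closure is an unlink.

We may draw $w$ with the outer strands straight and the middle strand winding around them. Then $U$ and $C$ bound disjoint disks. The knot $V$ crosses $F_U$ once for each letter $a^{\pm1}$, with sign given by the exponent. It crosses $F_C$ once for each letter $b^{\pm1}$. Conditions (2) and (3) can therefore be read from $w$.

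\subsection{Quadratic gaps for cables of double twist knots}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The closure of $aba^{-1}b^{-1}$ is the Borromean rings. It is a twisting triple of width $1$, and $V(m,n)=D(m,n)$. Apply Lemma \ref{lem:cable} with $s=p$, and then Proposition \ref{prop:triple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
The upper bounds are Lemma \ref{lem:upper}. The knots of Theorem \ref{thm:main} have $c^+=p^2\,tu_p$. By the first inequality of Lemma \ref{lem:upper}, they also satisfy $tu_q\geq c^+/q^2=(p^2/q^2)\,tu_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
Take $p=1$ in Theorem \ref{thm:main}. Livingston showed that a knot of genus $g$ has $tu\leq2g$ \cite[Theorem 5.6]{Li}, so $tu(D(m,n))\leq2$.
\end{proof}

\subsection{Quadratic gaps for topologically slice knots}

Let $V\cup U\cup C$ be the closure of
\[
w=a^{-1}b^{-1}a\,b^{2}\,a\,b^{-1}a^{-1}.
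\]
The letters $a^{-1},a,a,a^{-1}$ are preceded by $0,1,3,4$ letters $b^{\pm1}$, respectively. After reversing the orientation of $U$, we therefore have a twisting triple of width $2$.

\begin{lem}\label{lem:alex}
For this triple, $V(m,n)$ has Alexander polynomial one for all $m$ and $n$.
\end{lem}

\begin{proof}
The infinite cyclic cover of the exterior of $V$ is $\R\times D^2$. The infinite cyclic cover of the exterior of $V(m,n)$ is obtained from it by surgery on all the lifts of $U$ and $C$. Since $V\cup U$ is an unlink, $U$ bounds a disk in the exterior of $V$. Hence the lifts of $U$ have pairwise linking number zero, and each has surgery coefficient $1/m$. The same holds for $C$, with coefficient $1/n$.

It remains to show that each lift of $U$ has linking number zero with each lift of $C$. The surgery relations will then kill every meridian, so the Alexander module will vanish.

Put $c=\sigma_2\sigma_1^2\sigma_2^{-1}$. The product $acb$ is the full twist, which is central. Since $b$ has exponent sum zero in $w$, we may substitute $c^{-1}a^{-1}$ for $b$. This gives
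\[
w=c\,a\,c^{-1}a^{-1}c^{-1}a\,c\,a^{-1}.
\]
The braids $a$ and $c$ move the strand $U$ around $V$ and around $C$, respectively. So this word represents $U$ in the free group $\pi_1(S^3\setminus(V\cup C))$, with $a$ a meridian of $V$ and $c$ a meridian of $C$.

Let $t$ be the deck transformation determined by $a$, and let $\tilde c$ be a lift of $c$. In the complement of the lifts of $C$, a lift of $U$ is homologous to $(1-t-1+t)\,\tilde c=0$. Hence all the required linking numbers vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
For (1), write $p=2s$ and use the triple above. By Lemma \ref{lem:cable} and Proposition \ref{prop:triple}, the knot $V(m,n)_{s,1}$ has $tu_p=m$ and $c^+=mp^2$ for large $n$. Its Alexander polynomial is $\Delta_{V(m,n)}(t^s)=1$ by Lemma \ref{lem:alex}.

For (2), let $K=D(m,n)_{p,1}$ be as in Theorem \ref{thm:main}. Then $tu(K)\leq tu(D(m,n))\leq2$. Ince's theorem that $u_a=tu_a$ \cite[Theorem 1.1]{In1} gives $u_a(K)\leq2$. So at most two crossing changes turn $K$ into a knot $K'$ with Alexander polynomial one. Each of them changes $tu_p$ and $c^+$ by at most one. Hence $tu_p(K')\leq m+2$ and $c^+(K')\geq mp^2-2$.

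For the last assertion, let $m\to\infty$ in (2) and use $tu_q\geq c^+/q^2$.
\end{proof}

\begin{note*}
Two questions are left open. First, the lower bound on $n$ is given by \eqref{eq:large} in terms of Chern--Simons invariants, which we have not computed. Second, we do not know whether $\sup u/tu_p$ equals $p(2p-1)$ for $p\geq2$. Of the $p(2p-1)$ crossing changes that remove a twist, we have shown that the $p^2$ of one sign can all be necessary. Our method cannot detect the $p(p-1)$ of the other sign. The mirror image of $V(m,n)$ bounds a nullhomologous disk in $B^4\#^m\overline{\mathbb{CP}^2}$, so all of its positive integer surgeries bound simply connected negative definite manifolds.
\end{note*}

\end{document}
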